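# Short proofs of the Grummt–Vona decay and energy–time theorems

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

The two main chapters of Vona's thesis [V], joint with Grummt (see also [G]), prove the following for compactly supported radial potentials at zero angular momentum.

* **Quantitative decay** [V, Theorems 6.3, 6.4]. The probability of remaining in a ball is at most $\lambda(c_1t^{-1}+c_2t^{-2})+c_3t^{-3}+c_4t^{-4}$, with explicit $c_j$. The rates are classical [JK]; the constants are the point.
* **Energy and time** [V, Theorems 5.1, 5.2]. In Gamow's model of alpha decay, $\operatorname{Var}E\operatorname{Var}T\ge1/4$ whenever a certain error bound is small enough to decide the question. For long lifetimes this product diverges, while linewidth times lifetime tends to $1$.

I know of no other proofs. The decay proof in [V] determines the order, type and genus of the Jost function and applies Pfluger's theorem. It then estimates Born series for three derivatives and bounds three double integrals on four regions each. The energy–time proof combines this with Skibsted's finite-time estimate [S].

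We prove all four theorems with no loss in the constants. There are two simplifications.

1. We treat the scattering solution as one vector $u(k)\in L^2(0,R)$. Its Gram kernel depends only on the phase shift, and differentiating the kernel bounds $\|u^{(n)}(k)\|$. A single oscillatory integral then gives a stronger decay theorem (Theorem A).
2. One contour rotation gives the exponential law with an error *uniform in time*. This bounds $\operatorname{Var}T$ from below without Skibsted's estimate and without any quantitative decay estimate.

Section 3 proves Theorem A, Section 4 compares constants, and Section 5 treats energy and time. Section 6 adds a short proof of the no-go result of [V, Chapter 3]. Only definitions are taken from [V].

Several tools are classical. The Gram identity is behind Wigner's time-delay bound [W]. Lemma 2 is in the spirit of Bernstein inequalities for model spaces [B]. The phase formula (6) is standard in de Branges theory (see [BG, §6]). Lemma 3 uses Erdélyi's primitives along complex rays (see [AD]). Contour rotation is customary in resonance expansions (see [CH]).

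## 2. Setting and the decay theorem

Let $H=-\partial_r^2+V$ on $L^2(0,\infty)$ with the Dirichlet condition. Here $V\ne0$ is real, integrable and supported in $[0,R_V]$. Fix $R\ge R_V$ and write $\mathbf 1_R=\mathbf 1_{[0,R]}$.

We use these textbook facts [N, Chapter 12]. Let $f(k,r)$ and $\varphi(k,r)$ solve $-y''+Vy=k^2y$, with $f=e^{ikr}$ for $r\ge R_V$, and $\varphi=0$, $\varphi'=1$ at $r=0$. Both are entire in $k$. The Jost function $F(k)=f(k,0)$ satisfies $F(-\bar k)=\overline{F(k)}$. Its zeros, ordered by modulus within each class, are:

* bound states $i\eta_j$, $0\le j<N$, and virtual states $-i\kappa_l$;
* resonances $k_n=\alpha_n-i\beta_n$ and their mirror images $-\bar k_n$, with $\alpha_n,\beta_n>0$;
* possibly a simple zero at $0$. Put $\lambda=1$ if $F(0)=0$, and $\lambda=0$ otherwise.

Set $S(k)=F(-k)/F(k)$ and $u(k)=k\varphi(k,\cdot)/F(k)$. On the real line $S=e^{2i\delta}$, with $\delta$ real analytic and $\delta(k)+\delta(-k)=\lambda\pi$. For $r\ge R_V$,
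$$u(k,r)=\frac{S(k)e^{ikr}-e^{-ikr}}{2i}=e^{i\delta(k)}\sin(kr+\delta(k)).$$
With $\hat\psi(k)=\int\psi\,\overline{u(k)}\,dr$, the map $\psi\mapsto\sqrt{2/\pi}\,\hat\psi$ is unitary from the absolutely continuous subspace onto $L^2(0,\infty)$, and
$$e^{-itH}P_{ac}\psi=\frac2\pi\int_0^\infty e^{-itk^2}\hat\psi(k)u(k)\,dk.\tag{1}$$

For solutions $y_k,y_q$ with parameters $k,q$ that vanish at $r=0$, Green's identity reads
$$(k^2-q^2)\int_0^Ry_ky_q\,dr=(y_ky_q'-y_k'y_q)(R).\tag{2}$$
In particular, if $z\neq0$ is a zero of $F$ and $k$ is real,
$$\int_0^Ru(k)f(z,\cdot)\,dr=-\frac{e^{izR}}2\left(\frac{S(k)e^{ikR}}{k+z}+\frac{e^{-ikR}}{k-z}\right).\tag{3}$$

The following parameters are those of [V]. For $K>0$, let $\nu_K$ be the least index from which on $\alpha_n\ge2K$. Put
$$\frac1{s_K}=\sum_j\frac1{\eta_j}+\sum_l\frac1{\kappa_l}+\sum_{n<\nu_K}\frac1{\beta_n},\qquad r_0=\sum_n\frac{5\beta_n}{|k_n|^2},$$
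with $s_K=1$ if its sums are empty. Put $\tilde K=6\|V\|_1$ and $s=s_{\tilde K}$. The thesis also imposes a condition on $V$ near $R_V$. We need only that $s_K$ and $s$ are defined by finite sums. Our abbreviations are
$$m=R_V+r_0+1/s_K,\qquad L=R+m,\qquad D=\max(m,1/K),\qquad X=R+2m+2D,$$
$$m_\infty=3R_V+r_0+1/s,\qquad L_\infty=R+m_\infty,\qquad X_\infty=R+4m_\infty.$$

As in [V], assume that for $n=0,1,2$ the derivative $\hat\psi^{(n)}$ is locally bounded on $[0,\infty)$ and $B_n<\infty$, where
$$a=|\hat\psi(0)|,\qquad A_n=\sup_{[0,K]}|\hat\psi^{(n)}|,\qquad B_n=\int_0^\infty\frac{|\hat\psi^{(n)}|}{1+k^2}\,dk.$$
Also as in [V], $\hat\psi$ is given by its defining integral at $k=0$. Thus $a=0$ when $\lambda=0$, because then $u(0)=0$.

**Theorem A.** *For all $K,t>0$,*
$$\|\mathbf 1_Re^{-itH}P_{ac}\psi\|\le\sum_{j=1}^4b_jt^{-j/2},$$
*where*
$$b_1=\lambda a\sqrt{L/\pi},\qquad b_2=\frac{\lambda\sqrt L}{\pi}(A_1+Xa),\qquad b_3=\sqrt{\frac L{2\pi}}\,(A_2+2XA_1+X^2A_0),$$
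$$b_4=\frac{(1+K^{-2})\sqrt{L_\infty}}\pi\,(B_2+2X_\infty B_1+X_\infty^2B_0).$$

The restrictions $K>s$ and $s,s_K,K\le1$ in [V] are not needed.

## 3. Proof of Theorem A

**Lemma 1.** *For every integer $p\ge0$,*
$$|\delta^{(p+1)}|\le(p+1)!\,mD^p\ \text{ on }[-K,K],\qquad|\delta^{(p+1)}|\le(p+1)!\,m_\infty^{p+1}\ \text{ on }\mathbb R.$$

*Proof.* Since $\delta'$ is even, it suffices to treat nonnegative arguments.

*High energy.* The function $y=e^{-ikr}f$ satisfies
$$y(r)=1+\int_r^{R_V}\frac{e^{2ik(x-r)}-1}{2ik}V(x)y(x)\,dx.$$
With $\nu=\max(0,-\operatorname{Im}k)$, the fraction has modulus at most $e^{2\nu(x-r)}\min(R_V,1/|k|)$. Iteration gives
$$|F(k)-1|\le e^{2\nu R_V}\big(e^{\|V\|_1\min(R_V,1/|k|)}-1\big).\tag{4}$$
If $k\ge\tilde K$ and $|z-k|\le1/(3R_V)$, then $6\|V\|_1\le\frac43\max(|z|,1/R_V)$. Hence $|F(z)-1|\le e^{2/3}(e^{2/9}-1)<1/2$. On this disc $F$ has no zeros and $|\log F|<1$. Since $\delta'=-\operatorname{Im}(\log F)'$, Cauchy's inequality gives
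$$|\delta^{(p+1)}(k)|\le(p+1)!\,(3R_V)^{p+1}\qquad(k\ge\tilde K).\tag{5}$$

*The phase formula.* A bounded holomorphic function on the upper half-plane that extends holomorphically across $\mathbb R$, with modulus one there, is a constant times $e^{2ibk}$ times a Blaschke product, with $b\ge0$ [Ga, Chapter II]. By (4), this applies to $e^{2iR_Vk}S(k)\prod_j\frac{k-i\eta_j}{k+i\eta_j}$. Logarithmic differentiation gives
$$\delta'(k)=b-R_V-\sum_{F(z)=0,\ z\ne0}\frac{\operatorname{Im}z}{(k-z)(k-\bar z)}.\tag{6}$$
The Blaschke condition gives $r_0<\infty$ and justifies termwise differentiation. Only the finitely many bound states contribute negative terms to the series, and these terms are integrable. Since $\delta$ is bounded by (4), we must have $b\le R_V$. So $|b-R_V|\le R_V$.

*Low energy.* By Leibniz's rule, the $p$-th derivative of a summand has modulus at most $(p+1)!\,|\operatorname{Im}z|/|k-z|^{p+2}$. Let $0\le k\le K$, and call the zeros counted in $1/s_K$ *near*. We have $|k-k_n|\ge|k_n|/2$ for $n\ge\nu_K$, and $|k+\bar k_n|\ge|k_n|$ for all $n$. Therefore
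$$\sum_{\rm near}\frac{|\operatorname{Im}z|}{|k-z|^2}\le\frac1{s_K},\qquad\sum_{\rm others}\frac{|\operatorname{Im}z|}{|k-z|^2}\le r_0.\tag{7}$$
Near zeros lie at distance at least $s_K$ from $k$, and the remaining $k_n$ at distance at least $K$. Mirror images are no closer. Thus every $|k-z|\ge1/D$, which proves the first claim.

For $K=\tilde K$, the zero-free discs show that the remaining $k_n$ have $\beta_n\ge1/(3R_V)$. So every $|k-z|\ge1/m_\infty$. Together with (5), this proves the second claim. ∎

**Lemma 2.** *For $n=0,1,2$, the $k$-derivatives of $u$ satisfy, in $L^2(0,R)$,*
$$\|u^{(n)}(k)\|\le\sqrt L\,X^n\quad(|k|\le K),\qquad\|u^{(n)}(k)\|\le\sqrt{L_\infty}\,X_\infty^n\quad(k\in\mathbb R).$$

*Proof.* Put $\theta(k)=kR+\delta(k)$, so that $\theta(-q)=\lambda\pi-\theta(q)$. Identity (2) gives
$$\int_0^Ru(k)\overline{u(q)}\,dr=\tfrac12e^{i\delta(k)-i\delta(q)}\big(G(k,q)-(-1)^\lambda G(k,-q)\big),\tag{8}$$
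where
$$G(k,q)=\frac{\sin(\theta(k)-\theta(q))}{k-q}=\Delta(k,q)\cdot\frac12\int_{-1}^1e^{iy(\theta(k)-\theta(q))}\,dy,$$
$$\Delta(k,q)=\int_0^1\theta'(xk+(1-x)q)\,dx.$$
Thus (8) is an average of products $\pm\Delta(k,\pm q)E_1(k)\overline{E_2(q)}$. Each $E_i(k)$ has the form $e^{i(\delta(k)+y\theta(\pm k))}$ with $|y|\le1$.

Put $\mu=R+2m$. On $[-K,K]$, Lemma 1 and $\int_0^1x^i(1-x)^jdx=i!\,j!/(i+j+1)!$ give
$$|\partial_k^i\partial_q^j\Delta|\le L\,i!\,j!\,D^{i+j},\qquad|E_i'|\le\mu,\qquad|E_i''|\le\mu^2+4mD\le\mu^2+2\mu D.$$
Apply $\partial_k^n\partial_q^n$ to (8) and set $q=k$. Leibniz's rule yields
$$\|u\|^2\le L,\qquad\|u'\|^2\le L(\mu+D)^2,\qquad\|u''\|^2\le L(\mu^2+4\mu D+2D^2)^2.$$
Since $X=\mu+2D$, the first claim follows. For the second, replace $m$ and $D$ by $m_\infty$. ∎

**Lemma 3.** *Let $g$ be Hilbert-space valued, with $g,g',g''$ locally bounded on $[0,\infty)$ and integrable against $(1+k^2)^{-1}$. If the improper integral $I=\frac2\pi\int_0^\infty e^{-itk^2}g\,dk$ exists, then*
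$$\|I\|\le\frac{\|g(0)\|}{\sqrt{\pi t}}+\frac{\|g'(0)\|}{\pi t}+\frac{\sup_{[0,K]}\|g''\|}{\sqrt{2\pi}\,t^{3/2}}+\frac1{\pi t^2}\int_K^\infty\frac{\|g''\|}{k^2}\,dk.$$

*Proof.* Let $\Phi(k)=\int(q-k)e^{-itq^2}dq$ along the ray $q=k+e^{-i\pi/4}x$, $x\ge0$. Then $\Phi'=-\int e^{-itq^2}dq$ and $\Phi''=e^{-itk^2}$. On the ray, $|e^{-itq^2}|=e^{-tx^2-\sqrt2tkx}$. Consequently
$$|\Phi'(0)|=\tfrac12\sqrt{\pi/t},\qquad|\Phi(0)|=\frac1{2t},\qquad\int_0^\infty|\Phi|\le\sqrt{\frac\pi{8t^3}},$$
$$|\Phi'(k)|\le\frac1{\sqrt2\,tk},\qquad|\Phi(k)|\le\frac1{2t^2k^2}.$$
Now use $\int_0^Mg\Phi''=[g\Phi'-g'\Phi]_0^M+\int_0^Mg''\Phi$. Weighted integrability gives a sequence $M\to\infty$ along which $(\|g(M)\|+\|g'(M)\|)/M\to0$. The upper boundary terms tend to zero along it. ∎

*Proof of Theorem A.* By (1), apply Lemma 3 to $g=\hat\psi u$ in $L^2(0,R)$. Bound the derivatives of $g$ by the product rule and Lemma 2. For $k\ge K$, use $k^{-2}\le(1+K^{-2})/(1+k^2)$. If $\lambda=0$, both factors of $g$ vanish at $0$, so $g(0)=g'(0)=0$. ∎

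## 4. Recovering the constants of the thesis

By Cauchy–Schwarz,
$$\Big(\sum b_jt^{-j/2}\Big)^2\le\sum c_jt^{-j}\qquad\text{whenever}\qquad\sum b_j^2/c_j\le1,\tag{9}$$
where terms with $b_j=0$ are omitted. We check this condition for the constants of [V].

### Theorem 6.3 of [V]

This theorem bounds $\|P_{ac}\mathbf 1_Re^{-itH}P_{ac}\psi\|^2$. We obtain the same bound even without the outer projection.

The numbers $C_{n,K}$ defined in [V] satisfy $C_{1,K}/s_K=2m$ and
$$\frac{C_{2,K}}{s_K^2}\ge\frac{12}{s_K^2}+8\Big(m-\frac1{s_K}\Big)^2\ge\frac{24}5m^2,\qquad\frac{C_{3,K}}{s_K^3}\ge\frac{60}{s_K^3}+32\Big(m-\frac1{s_K}\Big)^3\ge8m^3.$$
The same holds for the global numbers $C_n$, with $s$ and $m_\infty$. Put $Q=R^2+2Rm+\frac{12}5m^2$, and define $Q_\infty$ likewise. Then [V, Definition 6.3] gives
$$z_{ac,K}(2,1)=2z_{ac,K}(1,0)\ge s_K^2Q,\qquad z_{ac,K}(2,0)\ge s_K^3LQ/3.$$
The other $z_{ac,K}(n,j)$ equal $1$, $2$, $s_KL$ or $2s_KL$.

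Put $Z=KQ^2/4+L^2/K+1/(6K^3)$. By substitution, both the constants displayed in Theorem 6.3 and the sharper ones in its proof are at least
$$\begin{aligned}
c_1&=81\pi^2a^2\big(KL^2+\tfrac1{2K}\big),\qquad c_2=53\pi^2\big[a^2Z+A_1^2\big(KL^2+\tfrac1K\big)\big],\\
c_3&=9A_2^2\big(2KL^2+\tfrac3K\big)+23\pi^2A_1^2Z+9A_0^2\big(\tfrac{2KL^2Q^2}9+\tfrac{3Q^2}K+\tfrac{8L^2}{3K^3}+\tfrac4{5K^5}\big),\\
c_4&=(1+K^{-2})^2\big[\tfrac{27}2B_2^2\big(sL_\infty^2+\tfrac1s\big)+38B_1^2\big(\tfrac{sQ_\infty^2}4+\tfrac{8L_\infty^2}s\big)+92B_0^2\big(\tfrac{sL_\infty^2Q_\infty^2}9+\tfrac{3Q_\infty^2}s\big)\big].
\end{aligned}$$

Let $Y=Q+K^{-2}$. We have $(R+4m)^2\le\frac{20}3Q$ and $(R+2m+2/K)^2\le3(R+2m)^2+6K^{-2}\le6Y$. Hence $Y\ge\frac3{20}X^2$, and likewise $Q_\infty\ge\frac3{20}X_\infty^2$.

Apply $x+y\ge2\sqrt{xy}$ to adjacent terms, splitting the middle term of $Z$ in half. This gives $Z\ge LY/2$. It also bounds the coefficient of $A_0^2$ below by $L(14Q^2+26K^{-4})\ge9LY^2$. Altogether,
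$$\begin{aligned}
c_1&\ge1000La^2,\qquad c_2\ge L(39X^2a^2+1000A_1^2),\\
c_3&\ge L\big(44A_2^2+17X^2A_1^2+\tfrac15X^4A_0^2\big),\\
c_4&\ge(1+K^{-2})^2L_\infty\big(27B_2^2+16X_\infty^2B_1^2+2X_\infty^4B_0^2\big).
\end{aligned}$$
Cauchy–Schwarz now gives
$$\sum\frac{b_j^2}{c_j}\le0.001+0.003+\frac{\frac1{44}+\frac4{17}+5}{2\pi}+\frac{\frac1{27}+\frac14+\frac12}{\pi^2}<0.93.$$
So Theorem A implies Theorem 6.3. ∎

### Theorem 6.4 of [V]

This theorem bounds $\|P_e\mathbf 1_Re^{-itH}P_{ac}\psi\|^2$, where $P_e$ projects onto the bound states. Put
$$e_0=\sqrt{2/\eta_0},\qquad e_1=e_0\Big(L+\frac1{\eta_0}\Big),\qquad e_2=e_0\Big(\frac{C_{2,K}}{2s_K^2}+(R+2m)\Big(R+\frac1{\eta_0}\Big)+\frac2{\eta_0^2}\Big).$$
Here $C_{2,K}/s_K^2=12/s_K^2+8r_0/\alpha_*+8(R_V+r_0)^2$ and $\alpha_*=\min\alpha_n$. The theorem's four constants are at least $N$ times
$$\tfrac{81\pi^2}2a^2e_0^2,\qquad\tfrac{105\pi^2}4(a^2e_1^2+A_1^2e_0^2),\qquad9A_0^2e_2^2+166A_1^2e_1^2+9A_2^2e_0^2,$$
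$$(1+K^{-2})^2\big(\tfrac{27}2B_0^2e_2^2+12B_1^2e_1^2+\tfrac98B_2^2e_0^2\big).$$
In the last expression the $e_n$ are formed with $m_\infty$, $L_\infty$ and $C_2/s^2\ge12/s^2+8r_0/\alpha_*+8(3R_V+r_0)^2$.

The zeros in the second sum of (7) lie at distance at least $\alpha_*/2$ from $k$. Thus $|\delta''|\le2/s_K^2+4r_0/\alpha_*$ on $[0,K]$, and there
$$|S'|\le2m,\qquad|S''|\le4|\delta'|^2+2|\delta''|\le C_{2,K}/s_K^2.$$
Taking $K=\tilde K$ and using (5) gives the global versions.

The eigenfunction $f(i\eta_j,\cdot)$ has squared norm at least $e^{-2\eta_jR}/(2\eta_j)$. Differentiating (3) with $z=i\eta_j$ therefore bounds $\|P_e\mathbf 1_Ru^{(n)}\|$, for $n=0,1,2$, by $\sqrt N e_0$, $\sqrt Ne_1$ and $2\sqrt Ne_2$. Apply Lemma 3 to $\hat\psi P_e\mathbf 1_Ru$. The sum of ratios in (9) is at most
$$0.001+0.001+\frac{\frac49+\frac4{166}+\frac19}{2\pi}+\frac{\frac8{27}+\frac13+\frac89}{\pi^2}<1.\qquad∎$$

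## 5. Energy and time

### The model and the statement

As in [V, Chapter 5], let $V\in L^2$ have no bound states, virtual states or zero resonance. Suppose $k_0=\alpha-i\beta$ minimizes both $\alpha_n$ and $\beta_n$. Take $K=\alpha/4$, so $s_K=1$, and assume $s<K\le1$. Put $\gamma=4\alpha\beta$. For $\sigma>0$ the initial state is
$$\psi=f_R+h,\qquad f_R=\mathbf 1_Rf(k_0,\cdot),\qquad h=\mathbf 1_{r>R}\,e^{ik_0r-(r-R)^2/(2\sigma^2)}.$$
Identity (2) and a Gaussian integral give
$$\|f_R\|^2=\frac{e^{2\beta R}}{2\beta},\qquad\kappa:=\frac{\|h\|^2}{\|f_R\|^2}=\sqrt\pi\,\beta\sigma e^{\beta^2\sigma^2}(1+\operatorname{erf}\beta\sigma).$$
Since $\overline{u(k)}=S(-k)u(k)$, (3) gives Skibsted's formula
$$\hat f_R(k)=-\frac{e^{ik_0R}}2\left(\frac{e^{ikR}}{k+k_0}+\frac{S(-k)e^{-ikR}}{k-k_0}\right).\tag{10}$$

Let $p(t)=\|\mathbf 1_Re^{-itH}\psi\|^2/\|f_R\|^2$. By (10), Lemma 1 and the decay of $h$, the functions $\hat\psi,\hat\psi',\hat\psi''$ are bounded. So Theorem A gives $p=O(t^{-3})$. The arrival-time density of [V] is the normalized flux through $R$, which is $-p'$ by the continuity equation. Hence
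$$\operatorname{Var}T=2\int_0^\infty tp\,dt-\Big(\int_0^\infty p\,dt\Big)^2.$$
The lifetime $\tau$ solves $p(\tau)=1/e$. The linewidth $\Gamma$ is the distance between the outermost half-maximum points of the energy density.

The thesis defines its error bound from a cut-off time $t_*>0$ as follows:
$$\varepsilon_1=\sqrt{\tfrac6{5\pi}}\,(\beta/\alpha)^{1/4}+4\sqrt{\beta/(\pi\alpha)}+\sqrt\kappa,$$
$$\xi(t)=\begin{cases}(2+\sqrt\kappa)\big(\sqrt{54\beta}\,t^{1/4}+\varepsilon_1\big),&t<t_*,\\2\beta e^{-2\beta R}(\tilde c_3t^{-3}+\tilde c_4t^{-4})+e^{-\gamma t},&t\ge t_*,\end{cases}$$
$$\varepsilon_T=2\int_0^\infty(t+1/\gamma)\,\xi\,dt+\Big(\int_0^\infty\xi\,dt\Big)^2,\qquad P_0=\frac{\operatorname{Var}E}{\gamma^2},\qquad\varepsilon_P=\varepsilon_T\operatorname{Var}E.$$
Here $\tilde c_3,\tilde c_4$ are the constants displayed in Theorem 6.3, with $A_n,B_n$ replaced by the explicit expressions $M_{K,\infty}(n),M_1(n)$ of [V, Definition 5.1].

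The limit $\beta\to0$ is that of [V]. It runs along any family of such potentials with $\sigma=\beta$, $R$ fixed, $\alpha$ in a compact subset of $(0,\infty)$, $r_0=O(1)$ and $\nu_{\tilde K}=O(\log^2\beta)$.

**Theorem B** ([V, Theorems 5.1, 5.2]).

1. *If $P_0-\varepsilon_P\ge1/4$ or $P_0+\varepsilon_P<1/4$, then $\operatorname{Var}E\operatorname{Var}T\ge1/4$.*
2. *With the choice $t_*=\beta^{-18/17}$ of [V], $P_0-\varepsilon_P\to\infty$ as $\beta\to0$.*
3. *As $\beta\to0$, $\operatorname{Var}E\operatorname{Var}T\to\infty$ and $\Gamma\tau\to1$.*

Our proof of part 3 does not use the hypothesis on $\nu_{\tilde K}$.

### Two estimates

Put $\varepsilon=4\sqrt{\beta/\alpha}+\sqrt\kappa$.

**Lemma 4.** *If $\varepsilon\le1/16$, then*
$$\big|\sqrt{p(t)}-e^{-\gamma t/2}\big|\le\varepsilon\ \text{ for all }t\ge0,\qquad\gamma^2\operatorname{Var}T\ge1-16\varepsilon.$$

*Proof.* Insert (10) into (1). By unitarity, the term with $k+k_0$ has norm at most $e^{\beta R}/\sqrt{2\pi\alpha}$. The other term, restricted to $(0,R)$, is
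$$-\frac{e^{ik_0R}}\pi\int_0^\infty\frac{e^{-itk^2}W(k)}{k-k_0}\,dk,\qquad W(k)=e^{-ikR}\frac{k\varphi(k,\cdot)}{F(-k)}.$$
The function $W$ is holomorphic for $\operatorname{Im}k\le0$, and $W(k_0)=e^{-ik_0R}f_R/(2i)$. With $w=S(-k)e^{-2ikR}$, its value and $r$-derivative at $R$ are $(1-w)/(2i)$ and $k(1+w)/2$. For $k=x-iy$ with $0<y\le x$, applying (2) to $W$ and $\overline W$ gives
$$\|W(k)\|^2=\frac{1-|w|^2+2(y/x)\operatorname{Im}w}{8y}\le\frac1{4y}.$$

Rotate the contour to $\arg k=-\pi/4$. In this sector $|e^{-itk^2}|\le1$, so the arc of radius $M$ contributes $O(M^{-1/2})$. The pole contributes exactly $e^{-itk_0^2}f_R$.

Since $\beta<\alpha/10$, on the ray we have $|k-k_0|\ge(|k|+|k_0|)\sin(\pi/8-1/20)\ge(|k|+\alpha)/3$. Also $\|W\|\le0.6|k|^{-1/2}$ there. The ray therefore contributes at most
$$\frac{1.8\,e^{\beta R}}\pi\int_0^\infty\frac{dx}{\sqrt x\,(x+\alpha)}=\frac{1.8\,e^{\beta R}}{\sqrt\alpha}.$$
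The two errors total less than $4\sqrt{\beta/\alpha}\,\|f_R\|$. The tail $h$ adds at most $\sqrt\kappa\,\|f_R\|$. This proves the first claim.

For the second, rescale time so that $\gamma=1$. Then
$$-2\varepsilon e^{-t/2}\le p-e^{-t}\le2\varepsilon e^{-t/2}+\varepsilon^2.$$
Put $c=\int_0^\infty p$ and $d=|c-1|$. We have $\int_0^\infty|t-c|e^{-t/2}dt\le3+2d$ and $c^2\le2+2d^2$. Use the upper bound on $p$ for $t<c$ and the lower bound for $t>c$:
$$\begin{aligned}\operatorname{Var}T=c^2+2\int_0^\infty(t-c)p\,dt&\ge1+d^2-4\varepsilon(3+2d)-\varepsilon^2c^2\\&\ge1-12\varepsilon-2\varepsilon^2+\tfrac12d^2-8\varepsilon d\\&\ge1-12\varepsilon-34\varepsilon^2\ \ge\ 1-16\varepsilon.\qquad∎\end{aligned}$$

**Lemma 5.** *For every $\sigma>0$,*
$$\operatorname{Var}E\ge\frac{2\alpha^2\kappa}{\sigma^2(1+\kappa)},\qquad P_0\ge\frac\pi{8\kappa(1+\kappa)}.$$

*Proof.* The state $\psi$ lies in the Sobolev space $H^2$ and vanishes at $0$, so it is in the operator domain. Let $c$ be its mean energy.

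On $(0,R)$ we have $|(H-c)\psi|=|k_0^2-c||\psi|\ge2\alpha\beta|\psi|$. On $(R,\infty)$ write $\psi=e^{i\alpha r}\rho$ with $\rho$ real. The imaginary part of $e^{-i\alpha r}(H-c)\psi$ is $-2\alpha\rho'$. Since $\rho'=(\beta-(r-R)/\sigma^2)\rho$, integration by parts gives
$$\int_R^\infty\rho'^2\,dr=-\tfrac12\beta e^{2\beta R}+\frac{\|h\|^2}{2\sigma^2}=-\beta^2\|f_R\|^2+\frac{\|h\|^2}{2\sigma^2}.$$
Adding the two regions, $\|(H-c)\psi\|^2\ge2\alpha^2\|h\|^2/\sigma^2$. Divide by $\|\psi\|^2$. The second bound follows from $\kappa\ge\sqrt\pi\beta\sigma$. ∎

### Proof of Theorem B

**Part 1.** Suppose $P_0-\varepsilon_P\ge1/4$, so $\gamma^2\varepsilon_T<1$. Put $x=\gamma t_*$. Since $\xi\ge2\varepsilon_1$ before $t_*$ and $\xi\ge e^{-\gamma t}$ afterwards,
$$1>\gamma^2\varepsilon_T\ge2\varepsilon_1(2x+x^2)+2(2+x)e^{-x}.$$
The last term forces $x>2$, so $16\varepsilon_1\le\gamma^2\varepsilon_T<1$. Then $(\beta/\alpha)^{1/4}<0.11$, which gives $\varepsilon\le\varepsilon_1$. Lemma 4 now yields
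$$\operatorname{Var}E\operatorname{Var}T\ge P_0(1-16\varepsilon)\ge P_0-\varepsilon_P\ge1/4.$$

The other alternative never occurs. If $\kappa\le1/2$, Lemma 5 gives $P_0\ge\pi/6$. If $\kappa>1/2$, then $\beta\sigma>1/10$ and $\operatorname{Var}E\ge2\alpha^2/(3\sigma^2)$. Dropping positive terms from [V, Definition 5.1] gives
$$\tilde c_3\ge\frac{108}\alpha M_{K,\infty}(2)^2,\qquad e^{-\beta R}M_{K,\infty}(2)\ge\alpha^{-3}+\sigma^3\ge\sigma^2/\alpha.$$
Also $\xi\ge\kappa>1/2$ before $t_*$. With $y=\alpha t_*/\sigma$, it follows that
$$\varepsilon_P\ge\frac{2\alpha^2}{3\sigma^2}\cdot2\int_0^\infty t\xi\,dt\ge\frac{y^2}3+\frac{288\beta\sigma}y\ge\frac13.$$

**Part 2.** Since $\kappa=O(\beta^2)$, Lemma 5 gives $P_0\to\infty$. It remains to show $\gamma^2\varepsilon_T\to0$.

The assumption $s<1$ forces $\nu_{\tilde K}\ge1$. Hence $\|V\|_1>\alpha/12$ and $\beta^{-1}\le s^{-1}\le\nu_{\tilde K}/\beta$. The expressions $z_{ac}$, $z_{ac,K}$ and $M_{K,\infty}$ of [V] are thus polynomials in bounded quantities, and $M_1(n)=O(s^{-n}|\log\beta|)$. So
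$$\tilde c_3=O(1),\qquad\tilde c_4=O\Big(\sum_{n=0}^2s^{2n-5}M_1(n)^2\Big)=O(\beta^{-5}\log^{12}\beta).$$
In the variable $x=\gamma t$, the cut-off is of order $\beta^{-1/17}$. Before it, $\xi=O(\beta^{4/17})$. After it, $\xi=O(\beta^4x^{-3}+x^{-4}\log^{12}\beta)$. Therefore
$$J:=\int_0^\infty(1+x)\xi\,dx=O(\beta^{2/17}\log^{12}\beta),\qquad\gamma^2\varepsilon_T\le2J+J^2\to0.$$

**Part 3.** Here $\varepsilon\to0$. Lemmas 4 and 5 give $\operatorname{Var}E\operatorname{Var}T\ge P_0(1-16\varepsilon)\to\infty$. Lemma 4 also gives $|e^{-1/2}-e^{-\gamma\tau/2}|\le\varepsilon$, so $\gamma\tau\to1$.

The energy density at $E=k^2$ is proportional to $\Pi(k)=4\alpha\beta^2e^{-2\beta R}|\hat\psi(k)|^2/k$. We claim that, uniformly in $k>0$,
$$\Pi(k)=\frac{\beta^2}{(k-\alpha)^2+\beta^2}+O(\beta).\tag{11}$$
For $k\ge\alpha/4$, (10) and $|\hat h|\le\|h\|_1=O(\beta)$ give $2\beta e^{-\beta R}|\hat\psi|=\beta/|k-k_0|+O(\beta)$. Replacing $\alpha/k$ by $1$ costs $O(|k-\alpha|\beta^2/|k-k_0|^2)=O(\beta)$.

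For $k\le\alpha/4$, we have $|S'|\le2m=O(1)$, so $\hat\psi'=O(1)$. Since $\hat\psi(0)=0$, both $\Pi$ and the fraction in (11) are $O(\beta^2)$. This proves (11).

Hence $\max\Pi\to1$. By continuity there are half-maximum points on both sides of $\alpha$, and by (11) they all satisfy $|k-\alpha|=\beta(1+o(1))$. In the variable $E=k^2$ this gives $\Gamma=\gamma(1+o(1))$. So $\Gamma\tau\to1$. ∎

## 6. The no-go theorem for arrival times

Consider a free particle on the line, a detector at $x_0>0$, and $I=(0,T)$. Let $C_I^+$ be the set of states whose current $j_\psi(x_0,t)$ is nonnegative on $I$. Chapter 3 of [V] shows, using a numerically exhibited example, that no positive quadratic forms $O_t$ reproduce or approximate the current on $C_I^+$. Parity gives this directly.

Let $\psi$ be a normalized minimal Gaussian packet centred at $0$, with mean velocity $v>0$ and spreading time $t_0$. Its current at $x_0$ is $|\psi_t(x_0)|^2(vt_0^2+x_0t)/(t_0^2+t^2)>0$. Its even and odd parts $\psi_\pm$ about $x_0$ have zero current there at all times. So all three states lie in $C_I^+$.

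Suppose $|O_t(\chi)-j_\chi(x_0,t)|\le\epsilon\|\chi\|^2$ for these three states. Positivity gives
$$j_\psi(x_0,t)-\epsilon\le O_t(\psi)\le2O_t(\psi_+)+2O_t(\psi_-)\le2\epsilon.$$
At $t=x_0/v$ the current tends to infinity with $v$. Thus the error is unbounded over normalized states in $C_I^+$ and times in $I$. ∎

## References

[AD] F. Ali Mehmeti, F. Dewez, *Lossless error estimates for the stationary phase method with applications to propagation features for the Schrödinger equation*, arXiv:1512.05940.

[B] A. Baranov, *Bernstein-type inequalities for shift-coinvariant subspaces and their applications to Carleson embeddings*, J. Funct. Anal. 223 (2005), 116–146.

[BG] Y. Belov, P. Gubkin, *Resonances sets of Schrödinger operators*, arXiv:2602.04828.

[CH] O. Costin, M. Huang, *Gamow vectors and Borel summation*, arXiv:0902.0654.

[G] R. Grummt, *On Quantum Mechanical Decay Processes*, dissertation, LMU München, 2014.

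[Ga] J. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[JK] A. Jensen, T. Kato, *Spectral properties of Schrödinger operators and time-decay of the wave functions*, Duke Math. J. 46 (1979), 583–611.

[N] R. Newton, *Scattering Theory of Waves and Particles*, McGraw-Hill, 1966.

[S] E. Skibsted, *Truncated Gamow functions, α-decay and the exponential law*, Comm. Math. Phys. 104 (1986), 591–604.

[V] N. Vona, *On Time in Quantum Mechanics*, dissertation, LMU München, 2014, arXiv:1403.2496.

[W] E. Wigner, *Lower limit for the energy derivative of the scattering phase shift*, Phys. Rev. 98 (1955), 145–147.
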